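# A short proof that the natural parametrization of SLE is the expected quantum time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist proved that, for $\kappa<4$, averaging the quantum time of $\mathrm{SLE}_\kappa$ over the Gaussian free field gives the natural parametrization. We give a short proof. The main step is a direct argument that a conformally covariant measure on the curve is a multiple of the Minkowski content. It uses Koebe's distortion theorem, the Jordan decomposition and one explicit martingale, and it needs no moment or adaptedness assumption on the measure.

## 1. Results

Let $0<\kappa\le4$ and $d=1+\kappa/8$. Let $\eta$ be an $\mathrm{SLE}_\kappa$ in $\mathbb H$ from $0$ to $\infty$, parametrized by capacity, with driving function $W$. Let $\psi_t:\mathbb H\to\mathbb H\setminus\eta[0,t]$ be the inverse of the centred Loewner map.

The curve is simple and $\eta(0,\infty)\subset\mathbb H$ [RS], so we regard measures on the curve as measures on the time axis $(0,\infty)$. *Locally finite* means finite on compact subsets of $(0,\infty)$. The *natural parametrization* is the measure $m$ for which $m[a,b]$ is the $d$-dimensional Minkowski content of $\eta[a,b]$.

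### Quantum time

Let $\gamma=\sqrt\kappa<2$ and $Q=2/\gamma+\gamma/2$. Fix a smooth radial probability density supported in the unit disc. For a field $\varphi$, let $\varphi_\varepsilon(z)$ be its average against this density, centred at $z$ and scaled by $\varepsilon$. For real $z$, the average is over the upper half-disc. Put

$$
\ell_\varphi(dx)=\lim_{\varepsilon\to0}\varepsilon^{\kappa/4}e^{\frac\gamma2\varphi_\varepsilon(x)}\,dx,
\qquad
\varphi^t=\varphi\circ\psi_t+Q\log|\psi_t'| .
$$

The map $\psi_t$ extends continuously to $\overline{\mathbb H}$ and sends an interval $(0,x_t)$ onto the right side of $\eta(0,t)$. The *quantum time* $\nu_\varphi$ is the measure whose restriction to $(0,t)$ is the image of $\ell_{\varphi^t}|_{(0,x_t)}$ under $\eta^{-1}\circ\psi_t$.

**Theorem 1.** *Let $\kappa<4$ and let $h$ be a Dirichlet Gaussian free field (GFF) on $\mathbb H$, independent of $\eta$. There are deterministic constants $c,c'\in(0,\infty)$ such that, almost surely,*

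$$
\text{(a)}\qquad \mu^0(dt):=(\operatorname{Im}\eta(t))^{-\kappa/8}\;\mathbb E[\nu_h(dt)\mid\eta]=c\,m(dt),
$$

$$
\text{(b)}\qquad \nu_h=c'\mathcal M_h,\quad\text{where}\quad \mathcal M_h(dt)=\lim_{\varepsilon\to0}\varepsilon^{\kappa/8}e^{\frac\gamma2h_\varepsilon(\eta(t))}\,m(dt).
$$

The limits defining $\ell$ and $\mathcal M$ are in probability. Part (a) is the main theorem of Benoist [Be, Theorem 4.2], whose factor $F(z)$ is a constant times $(\operatorname{Im}z)^{-\kappa/8}$. Part (b) is his description of quantum time as a chaos [Be, Proposition 3.3].

### The characterization

For $s\ge0$ and $r>0$, let $\chi(w)=\psi_s(rw)$. Given a random measure $\mu$ coupled with $\eta$, define the unzipped and rescaled pair $(\eta^{s,r},\mu^{s,r})$ by

$$
\eta(s+r^2u)=\chi(\eta^{s,r}(u)),\qquad
\mu(s+r^2D)=\int_D|\chi'(\eta^{s,r}(u))|^d\,\mu^{s,r}(du) \tag{1}
$$

for Borel sets $D\subset(0,\infty)$.

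Call $\mu$ *covariant* if, for all $s$ and $r$, the pair $(\eta^{s,r},\mu^{s,r})$ is independent of $\eta|_{[0,s]}$ and has the law of $(\eta,\mu)$. This combines the Markov property ($r=1$) with scaling ($s=0$).

**Theorem 2.** *Let $\kappa\le4$. If $\mu$ is locally finite and covariant, then $\mu=Xm$ for a random variable $X\ge0$ independent of $\eta$. In particular, $X$ is deterministic if $\mu$ is determined by $\eta$.*

This is the characterization in [Be, Theorem 2.18], with two points made explicit. First, an independent random factor $X$ is always allowed by the hypotheses. Second, scaling is not listed in the statement there, but the proof uses it when the wedge is shifted by a constant and rescaled. It cannot simply be dropped: the measure $e^{W_{t+1}-W_t}m(dt)$ is determined by $\eta$ and has the Markov property.

### Previous proofs and what is new

There are three earlier approaches.

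- Benoist [Be] deduces the characterization from the stationarity of the quantum zipper [She, Theorem 1.8]. He uses quantum wedges, the ergodic theorem and the recovery of a measure from its chaos.
- Lawler and Sheffield [LS] treat adapted measures with locally finite mean. They identify the mean through a differential equation and apply Doob–Meyer uniqueness. They also ask whether the finite mean is needed. Zhan [Zh] carries out this scheme in detail, for an exact Hausdorff measure, using Hörmander's theorem.
- Powell and Sepúlveda [PS] give the most elementary previous proof of Theorem 1 that I know. They construct one-sided conformal Minkowski contents, following [LR1], and prove that chaos is continuous in both its reference measure and its parameter. They also obtain explicit constants and the critical case of (b), which are not addressed here.

The new contribution is the proof of Theorem 2 in Section 4, which replaces all of this machinery. The positive and negative parts of $\mu-qm$ are covariant and mutually singular. If both were nonzero, Koebe's theorem would force them to overlap at every scale. The martingale used in that argument also gives the local finiteness of $\mu^0$, without estimates on higher moments of chaos.

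The idea is modelled on the uniqueness of conformal measures on conical limit sets [Su, DMNU]. Two short computations are borrowed and proved again in full: the covariance of $\mu^0$, from [Be], and the passage from (a) to (b), which is Shamov's uniqueness argument [Sha].

## 2. Standard inputs

**Minkowski content.** By [LR1, Theorems 1.1 and 3.1], $m$ exists and $0<m[a,b]<\infty$ for $0<a<b$. Moreover, for Borel $f\ge0$,

$$
\mathbb E\int f(\eta(t))\,m(dt)=c_\kappa\int_{\mathbb H}f(z)\,(\operatorname{Im}z)^{d-2}(\sin\arg z)^{8/\kappa-1}\,dz. \tag{2}
$$

Under a conformal map, the content of an interior arc transforms with the $d$-th power of the derivative [LR1, §1]. So $m^{s,r}$ is the natural parametrization of $\eta^{s,r}$, and $m$ is covariant.

**Koebe's theorems.** Let $\psi$ be univalent on $\mathbb H$. For compact $K\subset\mathbb H$ and all $r>0$, the distortion theorem gives

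$$
\sup_{rK}|\psi'|\le C_K\inf_{rK}|\psi'|, \tag{3}
$$

where $C_K$ depends only on $K$. For $u,v\in\mathbb H$ within distance $\varepsilon$ of $x\in\mathbb R$, the distortion and growth theorems give, with $C$ universal,

$$
|\psi'(u)|\le C\Big(\frac{\varepsilon}{\operatorname{Im}u}\Big)^3|\psi'(x+i\varepsilon)|,
\qquad
|\psi(u)-\psi(v)|\ge\frac{\operatorname{Im}u}{4\varepsilon}\,|\psi'(u)|\,|u-v|. \tag{4}
$$

**Existence of quantum time.** The following facts serve only to show that $\nu_h$ is well defined and nonzero. Let $\Gamma$ be a free-boundary GFF plus $\frac2\gamma\log|\cdot|$, independent of $\eta$.

- The measure $\ell_\Gamma$ exists and is finite and positive on bounded open intervals. Suppose a univalent map $\phi:\mathbb H\to\mathbb H$ extends analytically across a real interval $J$ and maps it into $\mathbb R$. Then $\ell_{\Gamma\circ\phi+Q\log|\phi'|}=\ell_\Gamma\circ\phi$ on $J$. See [DS, §6], [SW, Theorem 4.3] and [BP].
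- For fixed $t$, the fields $\Gamma^t$ and $\Gamma$ have the same law modulo additive constants [She, Theorem 1.2]. This is the coupling at a fixed capacity time, proved by Itô's formula.

Hence $\ell_{\Gamma^t}$ exists and charges every interval. For $s<t$, apply the coordinate change to $\Gamma^s$ and the independent map $\psi_s^{-1}\circ\psi_t$. This shows that the definition of $\nu_\Gamma$ is consistent in $t$.

Directly from the definition, for any continuous function $g$ on $\mathbb H$, random or not,

$$
\nu_{\varphi+g}(dt)=e^{\frac\gamma2g(\eta(t))}\,\nu_\varphi(dt). \tag{5}
$$

We can write $\Gamma=h+g$ with $g$ harmonic. So $\nu_h$ is also well defined, locally finite and nonzero.

## 3. One martingale

Put

$$
H(z)=|z|\,(\operatorname{Im}z)^{1-d},\qquad \widehat H(z)=H(z)\mathbf 1_{\{|z|\le5\}}.
$$

Then $H(rz)=r^{2-d}H(z)$. By (2),

$$
\mathbb E\int\widehat H(\eta)\,dm=c_\kappa\int_{\mathbb H\cap\{|z|\le5\}}(\sin\arg z)^{8/\kappa-2}\,dz<\infty. \tag{6}
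$$

The next lemma uses one of the standard martingales of the reverse Loewner flow [RS, LS].

**Lemma 3.** *For $w\in\mathbb H$ and $t\ge0$,*

$$
\mathbb E\big[|\psi_t'(w)|^d\,H(\psi_t(w))\big]=H(w). \tag{7}
$$

*If $|w|\le1$ and $t\le2$, then*

$$
\mathbb E\big[|\psi_t'(w)|^d\,\widehat H(\psi_t(w))\big]\ge\tfrac14H(w). \tag{8}
$$

*Proof.* By time reversal of the driving function, $\psi_t$ has the law of the map $w\mapsto Z_t$, where

$$
dZ=-2Z^{-1}dt-\sqrt\kappa\,dB,\qquad Z_0=w.
$$

Write $Z'=\partial_wZ$ and $\theta=\arg Z$. Itô's formula gives

$$
d\log|Z'|=\frac{2\cos2\theta}{|Z|^2}\,dt,\qquad
d\log\operatorname{Im}Z=\frac{2}{|Z|^2}\,dt,
$$

$$
d\log|Z|=-\frac{(2+\kappa/2)\cos2\theta}{|Z|^2}\,dt-\sigma\,dB,
\qquad\text{where }\sigma=\frac{\sqrt\kappa\cos\theta}{|Z|}.
$$

So $N=|Z'|^dH(Z)$ satisfies $d\log N=-\sigma\,dB-\frac12\sigma^2dt$. Since $|Z|\ge\operatorname{Im}w$, the process $\sigma$ is bounded and $N$ is a martingale. This proves (7).

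Let $\mathbb P^*$ be the probability measure with density $N_t/N_0$. By Girsanov's theorem, $B$ has drift $-\sigma$ under $\mathbb P^*$. Therefore $|Z|^2$ has drift

$$
\kappa-4\cos2\theta+2\kappa\cos^2\theta=2\kappa+(\kappa-4)\cos2\theta\le8 .
$$

For $|w|\le1$ and $t\le2$ we get $\mathbb E^*|Z_t|^2\le17$. Hence $\mathbb P^*(|Z_t|\le5)\ge8/25>1/4$, which gives (8). ∎

## 4. Proof of Theorem 2

Fix $q\ge0$ and consider the Jordan decomposition

$$
\alpha=(\mu-qm)^+,\qquad\beta=(\mu-qm)^- .
$$

Taking positive and negative parts commutes with multiplication by a positive density, and hence with the operation (1). Also, $m^{s,r}$ is the same function of $\eta^{s,r}$ as $m$ is of $\eta$. Therefore

$$
(\eta^{s,r},m^{s,r},\alpha^{s,r},\beta^{s,r})\ \text{ is independent of }\psi_s\text{ and has the law of }(\eta,m,\alpha,\beta). \tag{9}
$$

**Claim.** *Almost surely, $\alpha=0$ or $\beta=0$.*

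Suppose not. Then there are a deterministic interval $I=[a,b]\subset(0,\infty)$, a compact set $K\subset\mathbb H$ and a constant $R$ such that the event

$$
A=\big\{\eta(I)\subset K,\ \ m(I)\le R\min(\alpha(I),\beta(I))\big\}
$$

has positive probability.

Let $r=(nb)^{-1/2}$, with $n$ so large that $rK$ lies in the unit disc. For $0\le j<n$, put

$$
s_j=1+j/n,\qquad I_j=s_j+r^2I.
$$

The $I_j$ are disjoint subintervals of $[1,2]$ of length at most $1/n$. Let $A_j$ be the event $A$ for the quadruple (9) with $s=s_j$, and put

$$
S_n=\sum_{j<n}\mathbf 1_{A_j}\int_{I_j}\widehat H(\eta)\,dm .
$$

We estimate $\mathbb ES_n$ in two ways.

*Singularity gives $\mathbb ES_n\to0$.* By (1) and (3), on $A_j$ we have

$$
m(I_j)\le R\,C_K^d\,\min(\alpha(I_j),\beta(I_j)).
$$

The measures $\alpha$ and $\beta$ are mutually singular and finite on $[1,2]$. So for each $\delta>0$ there are disjoint compact sets $F,F'\subset[1,2]$ with

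$$
\alpha([1,2]\setminus F)<\delta,\qquad\beta([1,2]\setminus F')<\delta.
$$

For large $n$, each $I_j$ misses $F$ or $F'$, and then $\sum_j\min(\alpha(I_j),\beta(I_j))\le2\delta$. Since $\widehat H$ is bounded on $\eta[1,2]$, it follows that $S_n\to0$ almost surely. By (6) and dominated convergence, $\mathbb ES_n\to0$.

*Covariance bounds $\mathbb ES_n$ from below.* Write $s=s_j$ and $w_u=r\,\eta^{s,r}(u)$. By (1), the $j$-th term of $S_n$ is

$$
\mathbf 1_{A_j}\int_I r^d\,|\psi_s'(w_u)|^d\,\widehat H(\psi_s(w_u))\;m^{s,r}(du).
$$

By (9), we may average over $\psi_s$ with everything else held fixed. On $A_j$ we have $|w_u|\le1$, so (8) applies. Also $r^dH(w_u)=r^2H(\eta^{s,r}(u))$. Summing over $j$ gives

$$
\mathbb ES_n\ \ge\ \frac{nr^2}{4}\,\mathbb E\Big[\mathbf 1_A\int_IH(\eta)\,dm\Big]
=\frac1{4b}\,\mathbb E\Big[\mathbf 1_A\int_IH(\eta)\,dm\Big].
$$

The right side is positive and does not depend on $n$. This contradiction proves the claim.

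Thus, almost surely, for every rational $q\ge0$, either $\mu\le qm$ or $\mu\ge qm$. Put $X=\mu[1,2]/m[1,2]$. The first alternative must hold when $q>X$, and the second when $q<X$. Hence $\mu=Xm$.

Finally, $\mu^{s,1}=Xm^{s,1}$, so $X$ is a function of $(\eta^{s,1},\mu^{s,1})$. It is therefore independent of $\eta|_{[0,s]}$ for every $s$, and hence of $\eta$. ∎

## 5. Proof of Theorem 1

The measure $\mu^0$ is nonzero and determined by $\eta$. By Theorem 2, part (a) follows once we show that $\mu^0$ is covariant and locally finite. Recall that $h$ has covariance

$$
G(z,z')=\log|z-\overline{z'}|-\log|z-z'|.
$$

### Covariance

Fix $s$ and $r$, let $\chi$ be as in (1), and put $\tilde\eta=\eta^{s,r}$. Condition on $\eta$. By the Markov property and conformal invariance of the GFF,

$$
h\circ\chi=\tilde h+\mathfrak h,
$$

where $\tilde h$ is a Dirichlet GFF on $\mathbb H$ and $\mathfrak h$ is an independent centred Gaussian harmonic function. The covariance of $\mathfrak h$ is $G(\chi(w),\chi(w'))-G(w,w')$. Letting $w'\to w$ gives its variance, and so

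$$
\mathbb E\big[e^{\frac\gamma2\mathfrak h(w)}\mid\eta\big]=\Big(\frac{\operatorname{Im}\chi(w)}{|\chi'(w)|\operatorname{Im}w}\Big)^{\kappa/8}. \tag{10}
$$

The inverse Loewner maps $\tilde\psi_t$ of $\tilde\eta$ satisfy $\chi\circ\tilde\psi_t=\psi_{s+r^2t}(r\,\cdot)$. By the chain rule,

$$
h^{s+r^2t}(r\,\cdot)+Q\log r=\big(\tilde h+\mathfrak h+Q\log|\chi'|\big)\circ\tilde\psi_t+Q\log|\tilde\psi_t'|.
$$

Since $\gamma Q/2=1+\kappa/4$, a change of variables in the definition of $\ell$ gives $\ell_{\varphi(r\cdot)+Q\log r}(D)=\ell_\varphi(rD)$. Let $\tilde\nu$ be the quantum time of $\tilde\eta$ in the field $\tilde h$, and write $w=\tilde\eta(u)$. Then (5) yields

$$
\nu_h(s+r^2\,du)=e^{\frac\gamma2\mathfrak h(w)}\,|\chi'(w)|^{1+\kappa/4}\,\tilde\nu(du).
$$

Multiply by $(\operatorname{Im}\chi(w))^{-\kappa/8}$ and average over $\mathfrak h$ and $\tilde h$. By (10),

$$
\mu^0(s+r^2\,du)=|\chi'(w)|^{d}\,(\operatorname{Im}w)^{-\kappa/8}\,\mathbb E[\tilde\nu(du)\mid\tilde\eta].
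$$

So $(\mu^0)^{s,r}$ is the same function of $\tilde\eta$ as $\mu^0$ is of $\eta$. Since $\tilde\eta$ is an $\mathrm{SLE}_\kappa$ independent of $\eta|_{[0,s]}$, the measure $\mu^0$ is covariant.

### Local finiteness

Fix $t$ and an interval $J=(a,b)$ with $0<a<b<\infty$. It suffices to show that $\mathbb E[\ell_{h^t}(J)\mid\eta]<\infty$ almost surely on $\{b<x_t\}$. We work on that event. Below, $C$ denotes finite quantities that may depend on $\eta$, $t$ and $J$, but not on $x\in J$ or $\varepsilon\le1$.

Let $\rho$ be the averaging measure on the half-disc of radius $\varepsilon$ about $x$, and put $L=\int\log|\psi_t'|\,d\rho$. Given $\eta$, the variable $h^t_\varepsilon(x)$ is Gaussian with mean $QL$ and variance

$$
V=\iint G(\psi_t(u),\psi_t(v))\,\rho(du)\,\rho(dv).
$$

The map $\psi_t$ is bounded on bounded sets. So the second inequality in (4) gives

$$
G(\psi_t(u),\psi_t(v))\le C-\log\varepsilon-\log|\psi_t'(u)|+\log\frac{\varepsilon}{\operatorname{Im}u}+\log\frac{\varepsilon}{|u-v|}.
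$$

The last two terms have finite integrals that do not depend on $x$ or $\varepsilon$. Hence $V\le C-\log\varepsilon-L$. In the same way, the first inequality in (4) gives $L\le C+\log|\psi_t'(x+i\varepsilon)|$. Therefore

$$
\mathbb E\big[\varepsilon^{\kappa/4}e^{\frac\gamma2h^t_\varepsilon(x)}\mid\eta\big]
=\varepsilon^{\kappa/4}e^{(1+\kappa/4)L+\kappa V/8}
\le C\varepsilon^{d-1}e^{dL}
\le C\varepsilon^{d-1}|\psi_t'(x+i\varepsilon)|^d .
$$

The map $\psi_t$ sends the rectangle $[a,b]+i[0,1]$ to a compact subset of $\mathbb H$. So $H\circ\psi_t$ is bounded away from zero there.

Take a deterministic sequence $\varepsilon\to0$ along which the limit defining $\ell_{h^t}$ holds almost surely. Along this sequence, the conditional Fatou lemma gives

$$
\mathbb E[\ell_{h^t}(J)\mid\eta]\le C\liminf Y_\varepsilon,
\qquad
Y_\varepsilon=\varepsilon^{d-1}\int_J|\psi_t'(x+i\varepsilon)|^d\,H(\psi_t(x+i\varepsilon))\,dx .
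$$

By (7), $\mathbb EY_\varepsilon=\int_J|x+i\varepsilon|\,dx$, which is bounded. By Fatou's lemma again, $\liminf Y_\varepsilon<\infty$ almost surely. This proves (a).

### Part (b)

We first recall why $\mathcal M_h$ exists. The spatial two-point density of $m$ is $O(|z-z'|^{d-2})$ on compact subsets of $\mathbb H$ [LR1, LR2]. Since $\kappa/4<d$, almost surely

$$
\iint_{I\times I}|\eta(t)-\eta(u)|^{-\kappa/4}\,m(dt)\,m(du)<\infty
$$

for every compact interval $I\subset(0,\infty)$. This is the standard condition for the approximations of $\mathcal M_h(I)$ to converge in $L^2$, given $\eta$ (see [Ber]).

For small $\varepsilon$, we have $\operatorname{Var}h_\varepsilon(z)=\log(\operatorname{Im}z/\varepsilon)+\text{const}$. So $\mathbb E[\mathcal M_h\mid\eta]$ is a positive constant times $(\operatorname{Im}\eta)^{\kappa/8}m$. By (a), there is a constant $c'>0$ with

$$
\mathbb E[\nu_h\mid\eta]=c'\,\mathbb E[\mathcal M_h\mid\eta]=:\xi .
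$$

Now fix $\eta$ and $I$, and take expectations over $h$ only. Both $\nu$ and $\mathcal M$ satisfy (5). For $g\in C_c^\infty(\mathbb H)$, the Cameron–Martin theorem therefore gives

$$
\mathbb E\big[e^{(h,g)_\nabla}\,\nu_h(I)\big]
=e^{\frac12\|g\|_\nabla^2}\int_Ie^{\frac\gamma2g(\eta)}\,d\xi
=\mathbb E\big[e^{(h,g)_\nabla}\,c'\mathcal M_h(I)\big],
$$

where $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product.

Thus the finite measures $\nu_h(I)\,\mathbb P(dh)$ and $c'\mathcal M_h(I)\,\mathbb P(dh)$ have the same finite Laplace transforms, and so they coincide. Hence $\nu_h(I)=c'\mathcal M_h(I)$ almost surely. Taking all $I$ with rational endpoints proves (b). ∎

### Two consequences

By (5), part (b) holds for every field of the form $h+g$ with $g$ a random continuous function on $\mathbb H$. This covers the free-boundary GFF. It also covers the wedge fields of [Be], which differ from the free-boundary GFF by a continuous radial function.

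By reflection in the imaginary axis, Theorem 1 holds for the left side of the curve with the same constants. So the left and right quantum lengths agree, a theorem of Sheffield [She] that was not used above. In particular, counting both sides in the definition of $\mu^0$ only doubles $c$.
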